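\documentclass[nofootinbib,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Smooth quenches and exactly thermal particle creation on arbitrary lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we show that thermal particle production in fermionic lattice simulators can be made exact by switching off the pair creation term with the profile $(1+\e^{2\pi t/\beta})^{-1/2}$. We consider free fermions on any graph, coupled to non-propagating partner modes through any matrix. The quench takes the Gibbs state of the coupled system at inverse temperature $\beta$ exactly to the Gibbs state of the fermions alone, and it is essentially the only profile that does so. With one partner per site, a ground state with gap $\Omega$ is taken to the same Gibbs state, up to a relative error $\e^{-2\beta\Omega}$ in every occupation number, for any system size.

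These results follow from an identity for the scattering matrix that holds for any two Hamiltonians. The identity also gives the spectrum of the paired ring and torus in closed form, and it bounds the final amplitudes by a decaying exponential of the energy, even in the presence of interactions.
\end{abstract}

\maketitle

\section{Introduction}

The best known predictions of quantum field theory in curved spacetime share a striking feature: particles created out of a pure state come with a thermal spectrum, at a temperature fixed by a rate of change of the geometry. Since Unruh's proposal of sonic horizons \cite{Unruh}, much effort has gone into reproducing this effect in the laboratory \cite{AnalogueReview}. Lattice systems are attractive for this purpose because their couplings can be controlled in space and time. On the other hand, they lack the symmetries that protect the thermal spectrum in the continuum.

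Caravelli, Markopoulou, Riera and Sindoni \cite{CMRS} proposed to simulate particle creation by suddenly removing a pairing term from a fermionic hopping model. They found approximately thermal occupation numbers, analytically on the ring and numerically on the torus and the cylinder. They traced this to a nearly exponential decay of the amplitudes of the state with the energy, and asked which pairs of Hamiltonians lead to such a decay.

Later lattice proposals obtained thermal spectra from synthetic horizons, built with position dependent Hamiltonians \cite{Celi,Maertens,Mertens}. In homogeneous free field theories, smooth quenches of the mass lead in general to generalized Gibbs ensembles \cite{Mandal}. An old exception is an exponentially varying mass, which describes the Milne universe in conformal time and gives a thermal spectrum \cite{BirrellDavies}. For a single fermionic mode this is the two-level model of Demkov \cite{Demkov}.

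A related line of work concerns state preparation. Modulated couplings to ancillas that are repeatedly reset drive a system close to its Gibbs state \cite{Hahn,Lloyd,DZPL}, with improved bounds for free fermions \cite{DLW}. The closest result is that of Mo \emph{et al.} \cite{Mo}, who prepare free-fermion thermal states in a single cycle at strong coupling. They drive both the ancilla levels and the couplings, and reduce the dynamics to two-level scattering problems. A mode by mode reduction of this kind is available when the coupling respects the eigenmodes of the system, as it does for identical ancillas coupled equally to all the sites.

Here we will show that exact thermality does not need such a reduction. Concretely, we will vary a single parameter, along a profile that depends only on the desired temperature. The graph is arbitrary, and the coupling may be disordered, weak or strong, and need not commute with the hopping. What becomes thermal is the whole density matrix of the particles. Our protocol starts from an equilibrium state of the coupled system. For strong on-site couplings, its ground state is close to a product of on-site pairs.

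The tool we use is the monodromy of a linear differential equation with three poles. As mathematics, the relation we need is known. It is of the same type as Drinfeld's hexagon relation \cite{Drinfeld}, and Alekseev and Malkin \cite{AM} used such monodromies to pass from sums of Hermitian matrices to products of their exponentials. Sinitsyn \cite{Sinitsyn} combined continuation around a pole with discrete symmetries to constrain multistate Landau--Zener models. Our contribution is to identify a quench governed by this relation and to derive its thermal consequences.

The paper is organized as follows. Section II introduces the detectors, the quench and the models. In Section III we first state the results and then derive them, and we close with a discussion of the mechanism behind the thermal spectrum. Section IV applies them to the trapped surfaces of Quantum Graphity, and Section V contains our conclusions.

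\section{The analogy}

\subsection{Detector and notion of particle}

We consider $N$ fermionic modes $a_i$ and set $\hbar=k_B=1$. As in Ref.~\cite{CMRS}, the particles seen by the detector are the eigenmodes of a hopping Hamiltonian,
\begin{equation}
\hat H=\sum_{i,j}h_{ij}a_i^\dagger a_j=\sum_k\epsilon(k)\,\eta_k^\dagger\eta_k .
\end{equation}
On a graph with adjacency matrix $A$ one has $h=-JA$, but $h$ can be any Hermitian matrix.

A detector tuned to a normalized mode $v$ reads $v^\dagger Cv$, where $C_{ij}=\langle a_j^\dagger a_i\rangle$. All such readings are thermal when $C$ equals
\begin{equation}
F=(1+\e^{\beta h})^{-1}.
\end{equation}
For a Gaussian state with $\langle a_ia_j\rangle=0$, Wick's theorem then implies that the density matrix is $\rho_\beta=\e^{-\beta\hat H}/\Tr\,\e^{-\beta\hat H}$.

\subsection{Time dependent Hamiltonians: smooth quenches}

The system evolves with $\hat H+\lambda(t)\hat V$, where $\hat V$ creates pairs and
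\begin{equation}
\lambda(t)=\frac{1}{\sqrt{1+\e^{2\pi t/\beta}}} .
\label{eq:ramp}
\end{equation}
The coupling decreases monotonically from $1$ to $0$. At this stage $\beta$ is only the time scale of the quench, and the sudden quench is recovered for $\beta\to0$. In the remote past the system is in an equilibrium state of $\hat H+\hat V$, and the detector is read in the far future.

\subsection{The models}

We will use two pair creation terms. The first is that of Ref.~\cite{CMRS},
\begin{equation}
\hat V_1=\frac g2\sum_{i,j}B_{ij}\,(a_i^\dagger a_j^\dagger+\mathrm{h.c.}),
\label{eq:V1}
\end{equation}
where $g>0$ and $B$ is an antisymmetrized adjacency matrix. Both members of a pair then propagate on the graph.

In the second, the partner of each particle belongs to a set of $N'$ modes $b_\alpha$ that do not appear in $\hat H$,
\begin{equation}
\hat V_2=\sum_{i,\alpha}\big(D_{i\alpha}a_i^\dagger b_\alpha^\dagger+\mathrm{h.c.}\big).
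\label{eq:V2}
\end{equation}
Here $D$ is any complex $N\times N'$ matrix. The partners have zero energy and are not observed. The simplest choice is one partner per site, with $D$ diagonal.

\subsection{Calculation}

For the model \eqref{eq:V2} we collect the operators in a vector $\phi=(a,b^\dagger)$. The Hamiltonian becomes $\phi^\dagger(H+\lambda V)\phi$, with one-particle matrices
\begin{equation}
H=\begin{pmatrix}h&0\\0&0\end{pmatrix},\qquad
V=\begin{pmatrix}0&D\\D^\dagger&0\end{pmatrix}.
\label{eq:blocks}
\end{equation}

For any two Hermitian matrices $H$ and $V$, let $H_\pm=H\pm V$, and let $\mathcal U_\pm(t_2,t_1)$ be the propagator of $H\pm\lambda(t)V$. We define the scattering matrices
\begin{equation}
S_\pm=\lim_{\substack{t_1\to-\infty\\ t_2\to+\infty}}
\e^{\iu Ht_2}\,\mathcal U_\pm(t_2,t_1)\,\e^{-\iu H_\pm t_1}.
\label{eq:S}
\end{equation}
The limits exist and are unitary, because $1-\lambda$ is integrable in the past and $\lambda$ is integrable in the future. The physical quench corresponds to $S_+$, and we write
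\begin{equation}
K=S_+H_+S_+^\dagger .
\end{equation}

Suppose that initially the levels of $H_+$ are filled according to a function $n_0$. After the quench, in the interaction picture of $H$, the matrix $\langle\phi_q^\dagger\phi_p\rangle$ equals $n_0(K)_{pq}$. Hence
\begin{equation}
C=\Pi\,n_0(K)\,\Pi^\dagger ,
\label{eq:C}
\end{equation}
where $\Pi=(1\;\;0)$ selects the first $N$ components. The state of the modes $a$ is Gaussian with $\langle a_ia_j\rangle=0$, so $C$ determines it completely.

\section{Analysis}

\subsection{Results}

We will establish the following statements for the quench \eqref{eq:ramp}.

\begin{itemize}
\item[(i)] In the model \eqref{eq:V2}, let the initial state be the Gibbs state of $\hat H+\hat V_2$ at inverse temperature $\beta$. Then, for every $h$, $D$ and $N'$, the final state of the modes $a$ is exactly $\rho_\beta$.

\item[(ii)] In the same model, let $D$ be square and invertible, and let the initial state be the ground state. Call $\Omega$ the smallest modulus of an eigenvalue of $H_+$, and set $\xi=\e^{-2\beta\Omega}$. Then
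\begin{equation}
(1-\xi)F\le C\le(1+\xi)F,
\label{eq:relative}
\end{equation}
and the same holds for the holes, with $1-C$ and $1-F$. The final state $\rho$ of the modes $a$ satisfies
\begin{equation}
\|\rho-\rho_\beta\|_1\le\sqrt{2N}\,\e^{-2\beta\Omega}.
\label{eq:trace}
\end{equation}

\item[(iii)] Among continuous positive profiles that approach $1$ and $0$ exponentially fast, only \eqref{eq:ramp} and its time translates have property (i).

\item[(iv)] In the model \eqref{eq:V1} on the ring or the torus, starting from the ground state,
\begin{equation}
n(k)=\frac12\left[1-\frac{\tanh\beta\epsilon(k)}{\tanh\beta\omega(k)}\right],
\label{eq:nk}
\end{equation}
where $\omega(k)>0$ is the quasiparticle energy before the quench.

\item[(v)] Let $\hat H$ and $\hat V$ be any Hermitian operators on a finite dimensional space, and start from a ground state of $\hat H+\hat V$. The final amplitudes $c_n$ on the eigenstates of $\hat H$, with energies $E_n$, obey
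\begin{equation}
\sum_n|c_n|^2\,\e^{2\beta(E_n-E_*)}\le1 ,
\label{eq:decay}
\end{equation}
where $2E_*=E_{\min}(\hat V+\hat H)-E_{\min}(\hat V-\hat H)$.
\end{itemize}

In (ii) the initial state is pure, and the temperature $1/\beta$ is set by the quench alone. The spectrum becomes exactly thermal as the coupling is made large, with an error that is exponentially small in the gap.

\subsection{An identity for the quench}

In this subsection $H$ and $V$ are arbitrary Hermitian matrices. The profile \eqref{eq:ramp} satisfies $\dot\lambda=-(\pi/\beta)\lambda(1-\lambda^2)$. Taking $u=\lambda$ as the independent variable, the Schr\"odinger equation becomes
\begin{align}
\frac{\dd\psi}{\dd u}&=\frac{\iu\beta}{\pi}\,\frac{H+uV}{u(1-u^2)}\,\psi\nonumber\\
&=\frac{\iu\beta}{\pi}\left[\frac Hu-\frac{H_+}{2(u-1)}-\frac{H_-}{2(u+1)}\right]\psi .
\label{eq:fuchs}
\end{align}
The interval $(0,1)$ describes the physical quench, and $(-1,0)$ describes the quench with $V$ replaced by $-V$. The coefficient is holomorphic except at $u=0,\pm1$, and it is $O(u^{-2})$ at infinity.

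Let us transport a solution along a closed contour. The contour follows the real axis from $-1/r$ to $1/r$, passes above each pole on a half circle of small radius $r$, and closes through a large half circle in the upper half plane. It encloses no pole, so the total transport is the identity. Its pieces act as follows.

On real segments the coefficient is anti-Hermitian and the transport is unitary. Choose $t_1$ and $t_2$ such that $\lambda(t_1)=1-r$ and $\lambda(t_2)=r$. The segment from $r$ to $1-r$ gives $\mathcal U_+(t_2,t_1)^\dagger$, and the segment from $-1+r$ to $-r$ gives $\mathcal U_-(t_2,t_1)$. The large half circle gives $1+O(r)$. Together with the two outer segments, it therefore gives a unitary matrix $W_r$, up to $O(r)$.

On a small half circle around a pole $p$ we have $\int\dd u/(u-p)=-\iu\pi$, and the other poles contribute $O(r)$. The transport is then $\e^{\beta H}+O(r)$ at $p=0$, and $\e^{-\beta H_\pm/2}+O(r)$ at $p=\pm1$.

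All these factors stay bounded as $r\to0$. Starting the contour at $u=r$, we obtain
\begin{equation}
1=\e^{\beta H}\,\mathcal U_-\,\e^{-\beta H_-/2}\,W_r\,\e^{-\beta H_+/2}\,\mathcal U_+^\dagger+O(r).
\end{equation}
By Eq.~\eqref{eq:S}, $\mathcal U_\pm=\e^{-\iu Ht_2}[S_\pm+o(1)]\e^{\iu H_\pm t_1}$. The phases containing $t_2$ cancel, and we find
\begin{align}
W&:=\e^{\beta H_-/2}\,S_-^\dagger\,\e^{-\beta H}\,S_+\,\e^{\beta H_+/2}\nonumber\\
&\phantom{:}=\lim_{r\to0}\e^{\iu H_-t_1}\,W_r\,\e^{-\iu H_+t_1}.
\end{align}
Thus $W$ is unitary. Writing $W=(W^\dagger)^{-1}$, we arrive at
\begin{equation}
\e^{\beta H}S_+=S_-\,\e^{\beta H_-/2}\,W\,\e^{\beta H_+/2}.
\label{eq:identity}
\end{equation}

Suppose now that there is a unitary $U$ with
\begin{equation}
U^2=1,\qquad UHU=H,\qquad UVU=-V .
\label{eq:symmetry}
\end{equation}
Then $H_-=UH_+U$ and $S_-=US_+U$. Let us define
\begin{equation}
G=U\e^{\beta H},\quad M=\e^{\beta K},\quad R=M^{-1/2}GM^{-1/2}.
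\label{eq:R}
\end{equation}
Equation \eqref{eq:identity} says that $R=S_+UWS_+^\dagger$, which is unitary. But $R$ is also Hermitian, and therefore
\begin{equation}
R^2=1 .
\label{eq:involution}
\end{equation}
Since $R$ is congruent to $G$, Sylvester's law of inertia shows that its eigenvalues $\pm1$ have the same multiplicities as those of $U$.

\subsection{Analytical solution of the periodic lattices}

Consider the model \eqref{eq:V1} on a periodic hypercubic lattice of any dimension, with $B_{x,x+e_\mu}=1$. The pair $(\eta_k,\eta_{-k}^\dagger)$ evolves with the matrix $\epsilon\sigma_z+\lambda\Delta\sigma_y$, where, up to the sign of $\Delta$,
\begin{equation}
\epsilon=-2J\sum_\mu\cos k_\mu,\qquad \Delta=2g\sum_\mu\sin k_\mu .
\end{equation}
We have $\omega=\sqrt{\epsilon^2+\Delta^2}$, and we leave aside modes with $\omega=0$, whose initial occupation is ambiguous.

Here $U=\sigma_z$ and $K=\omega\,\mathbf n\cdot\boldsymbol\sigma$ for some unit vector $\mathbf n$. The eigenvalues of $R$ are $+1$ and $-1$, so that
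\begin{align}
0&=\tfrac12\Tr\big(\e^{-\beta K}\sigma_z\e^{\beta\epsilon\sigma_z}\big)\nonumber\\
&=\cosh\beta\omega\,\sinh\beta\epsilon-n_z\sinh\beta\omega\,\cosh\beta\epsilon .
\end{align}
This gives
\begin{equation}
n_z=\frac{\tanh\beta\epsilon}{\tanh\beta\omega}.
\label{eq:nz}
\end{equation}
The ground state is mapped to the projector $(1-\mathbf n\cdot\boldsymbol\sigma)/2$, whose first entry is Eq.~\eqref{eq:nk}. Modes with $\Delta=0$ keep their initial occupation, in agreement with that formula. The two-level problem belongs to the hypergeometric family that goes back to Rosen and Zener \cite{RZ}, and could also be solved with special functions.

For $\beta\to0$, Eq.~\eqref{eq:nk} reduces to $n=(1-\epsilon/\omega)/2$, the distribution found in Ref.~\cite{CMRS}. On the ring with $g\ll J$, this behaves near the Fermi points as $(1-x/\sqrt{1+x^2})/2$, with $x=\epsilon/2g$. The Fermi--Dirac distribution with the same slope is $(1-\tanh x)/2$. The two differ by about $0.035$ at $x=2$, however small $g$ is, and the first has power law tails.

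For the smooth quench, instead,
\begin{equation}
\left|n(k)-\frac1{\e^{2\beta\epsilon}+1}\right|
=\frac{\tanh\beta|\epsilon|}{\e^{2\beta\omega}-1}
\le\frac1{\e^{2\beta\omega}+1}.
\label{eq:ringerror}
\end{equation}
The temperature is $1/2\beta$, since each pair costs an energy $2\epsilon$. On the ring $\omega\ge2\min(J,g)$, so the error is below $\e^{-4\beta\min(J,g)}$ for all $k$ and all sizes. In any dimension, it vanishes exponentially with $g$ for each mode with $\Delta\neq0$.

\subsection{Analytical solution on an arbitrary graph}

We turn to the model \eqref{eq:V2}, where in general no decomposition into two-level systems exists. The matrices \eqref{eq:blocks} satisfy Eq.~\eqref{eq:symmetry} with $U=\mathrm{diag}(1,-1)$. Then $G=\mathrm{diag}(\e^{\beta h},-1)$, and hence
\begin{align}
1+G&=\Pi^\dagger F^{-1}\Pi\ge0,\label{eq:G1}\\
1+G^{-1}&=\Pi^\dagger(1-F)^{-1}\Pi\ge0 .\label{eq:G2}
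\end{align}
The matrix $R$ has $N$ eigenvalues $+1$ and $N'$ eigenvalues $-1$.

\subsubsection{Thermal initial state}

In this case Eq.~\eqref{eq:C} reads $C=\Pi(1+M)^{-1}\Pi^\dagger$. The matrix
\begin{equation}
M-G=M^{1/2}(1-R)M^{1/2}
\end{equation}
has a kernel of dimension $N$. By Eq.~\eqref{eq:G1}, any vector $y$ in this kernel satisfies
\begin{equation}
y=(1+M)^{-1}\Pi^\dagger F^{-1}\Pi y .
\label{eq:kernel}
\end{equation}
In particular $\Pi y=0$ implies $y=0$, so $\Pi$ maps the kernel onto $\mathbb C^N$. Applying $\Pi$ to Eq.~\eqref{eq:kernel} gives $\Pi y=CF^{-1}\Pi y$. Therefore $C=F$, which proves (i).

Let us stress that the modes $a$ are in general not in the state $\rho_\beta$ before the quench, since they are dressed by the coupling. The quench removes the dressing exactly, whatever its strength.

\subsubsection{Ground state}

Let $D$ be square and invertible. Then $|\det H_+|=|\det D|^2$ for every $h$, so no eigenvalue crosses zero when $h$ is scaled to zero. For $h=0$ the spectrum is symmetric. It follows that $H_+$ has $N$ negative and $N$ positive eigenvalues, and that $\Omega>0$.

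Let $P$ and $Q=1-P$ be the projectors on the negative and positive eigenspaces of $K$. We have
\begin{equation}
C=\Pi P\Pi^\dagger,\qquad 1-C=\Pi Q\Pi^\dagger,
\end{equation}
together with $MP\le\e^{-\beta\Omega}P$ and $M^{-1}Q\le\e^{-\beta\Omega}Q$.

We first bound the diagonal blocks of $R$. Equation \eqref{eq:G1} gives $R\ge-M^{-1}$. Equations \eqref{eq:involution} and \eqref{eq:G2} give $R=M^{1/2}G^{-1}M^{1/2}\ge-M$. Hence
\begin{equation}
QRQ\ge-\e^{-\beta\Omega}Q,\qquad PRP\ge-\e^{-\beta\Omega}P .
\label{eq:lower}
\end{equation}

These two blocks have opposite spectra. To see this, take the unitary matrix that relates the decomposition $R=\pm1$ to the decomposition $P,Q$, and write it in $N\times N$ blocks $T_{ab}$. Then
\begin{equation}
PRP=2T_{11}T_{11}^\dagger-1,\qquad QRQ=1-2T_{22}T_{22}^\dagger .
\end{equation}
Unitarity gives $T_{11}T_{11}^\dagger=1-T_{12}T_{12}^\dagger$ and $T_{22}^\dagger T_{22}=1-T_{12}^\dagger T_{12}$. As all the blocks are square, $T_{11}$ and $T_{22}$ have the same singular values, which proves the claim.

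By Eq.~\eqref{eq:lower}, both blocks therefore have norm at most $\e^{-\beta\Omega}$. Since $G=M^{1/2}RM^{1/2}$ and $G^{-1}=M^{-1/2}RM^{-1/2}$, we conclude that
\begin{equation}
\|PGP\|\le\xi,\qquad\|QG^{-1}Q\|\le\xi .
\end{equation}

Consider now the map $L=F^{-1/2}\Pi$, restricted to the range of $P$. It acts between two spaces of dimension $N$, so $L^\dagger L$ and $LL^\dagger$ have the same spectrum. Using Eq.~\eqref{eq:G1},
\begin{equation}
L^\dagger L=P+PGP,\qquad LL^\dagger=F^{-1/2}CF^{-1/2}.
\end{equation}
This spectrum lies in $[1-\xi,1+\xi]$, which is Eq.~\eqref{eq:relative}. The same argument with $Q$ and Eq.~\eqref{eq:G2} gives the bound for the holes.

The constant $\xi$ cannot be lowered. Take $N=1$, $h=\epsilon>0$ and $D=m$. Equation \eqref{eq:nz} applies with $\epsilon/2$ in place of $\epsilon$, and with $\omega=\Omega+\epsilon/2$. It gives
\begin{equation}
\frac CF-1=-\frac{\e^{\beta\epsilon}-1}{\e^{\beta(\epsilon+2\Omega)}-1},
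\end{equation}
which tends to $-\xi$ as $\epsilon\to\infty$ at fixed $\Omega$.

It remains to bound the distance between the density matrices. The relative entropy of the two Gaussian states is
\begin{equation}
\mathcal D(\rho\|\rho_\beta)=d(C,F)+d(1-C,1-F),
\end{equation}
with $d(C,F)=\Tr\,C(\ln C-\ln F)$. Expanding in the eigenbases of $C$ and $F$ and using $\ln x\le x-1$, we get
\begin{align}
d(C,F)&\le\Tr(C^2F^{-1})-\Tr\,C\nonumber\\
&=\Tr\big[(C-F)^2F^{-1}\big]+\Tr(C-F).
\end{align}
By Eq.~\eqref{eq:relative}, $C-F=F^{1/2}\Xi F^{1/2}$ with $\|\Xi\|\le\xi$, so the first term equals $\Tr(\Xi F\Xi)\le\xi^2\,\Tr F$. The holes contribute at most $\xi^2\,\Tr(1-F)-\Tr(C-F)$. Thus $\mathcal D\le N\xi^2$, and Pinsker's inequality $\|\rho-\rho_\beta\|_1^2\le2\mathcal D$ gives Eq.~\eqref{eq:trace}. This completes the proof of (ii).

\subsubsection{Finite duration}

In an experiment one would set $\lambda=1$ for $t<t_1$ and $\lambda=0$ for $t>t_2$. We have $1-\lambda\le\e^{2\pi t/\beta}/2$ and $\lambda\le\e^{-\pi t/\beta}$. By Duhamel's formula, the truncation changes $S_+$ in norm by at most
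\begin{equation}
\frac{\beta\|D\|}{\pi}\left(\frac14\e^{2\pi t_1/\beta}+\e^{-\pi t_2/\beta}\right),
\end{equation}
and it changes $C$ by at most twice as much. An additional error $\delta<\beta\|D\|$ in $C$ is therefore reached in a time
\begin{equation}
t_2-t_1=\frac{3\beta}{2\pi}\ln\frac{\beta\|D\|}{\delta}+O(\beta),
\end{equation}
independently of the number of sites.

\subsection{Uniqueness of the profile}

Let $\lambda$ be any profile in the class of statement (iii), and suppose that it has property (i). We only need the case $N=N'=1$, with $h=2\nu$ and $D=m>0$. The one-particle matrix is $\nu+\nu\sigma_z+m\lambda\sigma_x$, and $K=\nu+w\,\mathbf n\cdot\boldsymbol\sigma$ with $w=\sqrt{\nu^2+m^2}$. For the thermal initial state,
\begin{equation}
C=\frac12-\frac{\sinh\beta\nu+n_z\sinh\beta w}{2(\cosh\beta\nu+\cosh\beta w)} .
\end{equation}
The condition $C=F$ forces $n_z=\tanh\beta\nu/\tanh\beta w$. In particular, $\partial_\nu n_z=\beta\coth\beta m$ at $\nu=0$.

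We can compute the same derivative from the dynamics. The number $n_z$ is the limit of $s_z(t)$, where
\begin{equation}
\dot{\mathbf s}=2\,(m\lambda,0,\nu)\times\mathbf s,\qquad \mathbf s(-\infty)=(m,0,\nu)/w .
\end{equation}
Differentiation in $\nu$ commutes with the limits $t\to\pm\infty$. Indeed, in the interaction pictures of $H_+$ and $H$ the perturbation decays exponentially, while the derivative only adds a factor of order $|t|$.

At $\nu=0$ we have $\mathbf s=(1,0,0)$ at all times. The function $z=\partial_\nu(s_z+\iu s_y)|_{\nu=0}-1/m$ then obeys
\begin{equation}
\dot z=-2\iu m\lambda z+2\iu(1-\lambda),\qquad z(-\infty)=0 .
\end{equation}
With $X(t)=\int_t^\infty\lambda\,\dd t'$, this becomes
\begin{equation}
\frac{\dd}{\dd t}\big(\e^{-2\iu mX}z\big)=2\iu(1-\lambda)\,\e^{-2\iu mX}.
\end{equation}
For large $t$, $z$ grows at most linearly and $X$ decays exponentially. Taking the real part and using $X$ as the integration variable, we find
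\begin{equation}
\int_0^\infty\!\Big(\frac1\lambda-1\Big)\sin(2mX)\,\dd X=\frac\beta2\coth\beta m-\frac1{2m}
\end{equation}
for all $m>0$.

The function $X(1/\lambda-1)$ is integrable in $X$, and the derivative of this equation in $m$ gives its cosine transform. Hence $\lambda$ is uniquely determined as a function of $X$. It must coincide with the function that corresponds to Eq.~\eqref{eq:ramp}, namely $\lambda=\tanh(\pi X/\beta)$. The equation $\dot X=-\lambda$ then fixes the profile up to a time translation, which proves (iii).

\subsection{Comment on thermalization}

The derivation of Eq.~\eqref{eq:identity} made no use of the quadratic form of the Hamiltonian. We can therefore apply it directly to many-body operators, and ask how much of the thermal behavior survives in general.

Let us act with both sides on a ground state $\ket{GS}$ of $\hat H_+$. Since $S_-$ and $W$ are unitary,
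\begin{equation}
\big\|\e^{\beta\hat H}S_+\ket{GS}\big\|\le\e^{\beta[E_{\max}(\hat H_-)+E_{\min}(\hat H_+)]/2}=\e^{\beta E_*}.
\end{equation}
Squaring gives statement (v), and in particular
\begin{equation}
|c_n|\le\e^{-\beta(E_n-E_*)} .
\end{equation}
By the variational principle, $E_*$ lies between the mean values of $\hat H$ in the ground states of $\hat V+\hat H$ and of $\hat V-\hat H$. The bound \eqref{eq:decay} is saturated by the two-level system of Eq.~\eqref{eq:nz} in the limit $\Delta\to\infty$.

This settles a version of the question raised in Ref.~\cite{CMRS}. For the quench \eqref{eq:ramp}, an exponentially decaying bound on the amplitudes requires no relation at all between the two Hamiltonians.

An exact Boltzmann law needs more structure. Suppose that the symmetry \eqref{eq:symmetry} holds. For the model \eqref{eq:V1}, on any graph and with any number conserving interaction, one can take $U=(-1)^{\lfloor\hat N/2\rfloor}$, where $\hat N$ counts the particles. Equation \eqref{eq:involution} is equivalent to $M^{-1}GM^{-1}=G^{-1}$. The positive operator $\e^{-Y}:=\e^{\beta\hat H/2}M^{-1}\e^{\beta\hat H/2}$ therefore satisfies $\e^{-Y}U\e^{-Y}=U$, which means that $UYU=-Y$. We obtain
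\begin{equation}
S_+\,\e^{-\beta(\hat H+\hat V)}\,S_+^\dagger=\e^{-\beta\hat H/2}\,\e^{-Y}\,\e^{-\beta\hat H/2},
\label{eq:sandwich}
\end{equation}
with $Y$ Hermitian and odd under $U$.

The quench thus separates the Boltzmann factors from the coupling, even when $\hat H$ and $\hat V$ do not commute. For the model \eqref{eq:V2}, $Y$ is quadratic and odd, and so it is again of the form \eqref{eq:V2}. A singular value decomposition splits it into independent pairs, in each of which the trace over the partner leaves a multiple of the identity. Only $\e^{-\beta\hat H}$ remains, and this explains why (i) is exact. With interactions $Y$ is no longer quadratic, and we do not claim exact thermality.

\section{Application to trapping surfaces in Quantum Graphity}

\subsection{Trapped regions}

In Quantum Graphity, a highly connected region of the graph can trap particles and act as a toy black hole \cite{Trapped}. Reference \cite{CMRS} considered a cylinder with a complete graph of $N_B$ vertices attached to one end. Such a graph has no translation symmetry along its axis, and its largest degree grows with $N_B$.

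Let $h=-JA$ with $J>0$, on any graph with degrees $d_i$. We attach one partner to each vertex and choose $D=\mathrm{diag}(g_i)$, with
\begin{equation}
|g_i|^2\ge\Omega_0^2+\Omega_0Jd_i
\label{eq:couplings}
\end{equation}
for some $\Omega_0>0$. We claim that $\Omega\ge\Omega_0$.

Let $(x,y)$ be an eigenvector of $H_+$ with eigenvalue $E$. Since $D$ is invertible, $x\ne0$, and we normalize $\|x\|=1$. Eliminating $y$ gives $E^2x=Ehx+DD^\dagger x$. Moreover, $|x^\dagger Ax|\le\bar d:=\sum_id_i|x_i|^2$. Hence
\begin{equation}
E^2+|E|J\bar d\ \ge\ x^\dagger DD^\dagger x\ \ge\ \Omega_0^2+\Omega_0J\bar d ,
\end{equation}
and so $|E|\ge\Omega_0$.

By (ii), every detector then reads the thermal value $v^\dagger Fv$, up to a relative error $\e^{-2\beta\Omega_0}$ that does not depend on $N_B$ or on the size of the cylinder. This includes detectors calibrated on the flat graph. The couplings must be of order $\sqrt{N_B}$ only inside the trapped region. They do not commute with $h$, so the freedom in the choice of $D$ is essential here.

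\subsection{Dynamical graphs}

The identity also applies when the graph is not frozen. In the model of Ref.~\cite{Hamma}, each link is a two-level system, and the backreaction term converts a link into a pair of particles and back. Let $\hat V$ be this term and $\hat H$ the rest of the Hamiltonian, with a finite dimensional matter sector. Statement (v) holds as it stands. In addition, the parity of the number of links is a symmetry $U$ as in Eq.~\eqref{eq:symmetry}.

The even part of $\e^{-Y}$ is $\cosh Y\ge1$. Starting from the Gibbs state, Eq.~\eqref{eq:sandwich} then gives, for the final state $\rho$ of links and matter,
\begin{equation}
\frac{\rho+U\rho U}{2}\ \ge\ \frac{\e^{-\beta\hat H}}{\Tr\,\e^{-\beta(\hat H+\hat V)}} .
\end{equation}
For observables that preserve the link parity, the final state thus contains the Gibbs state of $\hat H$ with weight at least $\e^{-\beta\Delta\mathcal F}$, where $\Delta\mathcal F\ge0$ is the free energy cost of removing the backreaction. This is informative when $\beta\Delta\mathcal F$ is not large.

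\subsection{Limits of the black hole interpretation}

The temperature in (ii) is the same for all graphs. This supports, in a setting where it can be proved, the observation of Ref.~\cite{CMRS} that the trapped region does not set the temperature of the radiation.

The appropriate analogy is cosmological. If the coupling is multiplied by a large factor $s$ and time is shifted accordingly, then
\begin{equation}
s\,\lambda\Big(t+\frac\beta\pi\ln s\Big)\longrightarrow\e^{-\pi t/\beta}\qquad(s\to\infty).
\end{equation}
This is the time dependence of the mass term in a contracting Milne universe \cite{BirrellDavies}. In this limit $\Omega\to\infty$ and the error in (ii) vanishes. The thermal spectrum of that spacetime therefore survives on an arbitrary graph, with no spatial symmetry.

\section{Conclusions}

In this paper we have shown that a smooth quench of a single parameter turns approximate thermal particle production on a lattice into an exact effect. With non-propagating partners, the quench maps Gibbs states to Gibbs states for every quadratic hopping and every coupling matrix, and this property determines the profile. From a pure gapped state, it produces the full Gibbs state with a sharp error bound that is exponentially small in the gap. In the paired ring and torus it gives a closed formula that interpolates between the sudden quench and the Fermi--Dirac distribution.

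Two questions remain open. For interacting systems we obtained the bound \eqref{eq:decay} and the factorization \eqref{eq:sandwich}, but not a thermal state, and one would like to know when the factor $\e^{-Y}$ is locally negligible. Also, our bound on the amplitudes becomes trivial as $\beta\to0$, so the question of Ref.~\cite{CMRS} is still open for strictly sudden quenches.

On the experimental side, the protocol needs no engineered hopping and no fine tuning of the individual couplings. After the substitution $b\to b^\dagger$, the term \eqref{eq:V2} is ordinary tunneling to a flat band, which suggests a realization in a bilayer optical lattice.

\begin{thebibliography}{99}

\bibitem{Unruh} W.~G. Unruh, Phys. Rev. Lett. \textbf{46}, 1351 (1981).

\bibitem{AnalogueReview} C. Barcel\'o, S. Liberati and M. Visser, Living Rev. Relativ. \textbf{14}, 3 (2011).

\bibitem{CMRS} F. Caravelli, F. Markopoulou, A. Riera and L. Sindoni, \emph{Quenches and lattice simulators for particle creation}, arXiv:1212.1981.

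\bibitem{Celi} J. Rodr\'iguez-Laguna, L. Tarruell, M. Lewenstein and A. Celi, Phys. Rev. A \textbf{95}, 013627 (2017).

\bibitem{Maertens} D. Maertens, N. Bultinck and K. Van Acoleyen, \emph{Hawking radiation on the lattice from Floquet and local Hamiltonian quench dynamics}, arXiv:2204.06583.

\bibitem{Mertens} L. Mertens, A.~G. Moghaddam, D. Chernyavsky, C. Morice, J. van den Brink and J. van Wezel, \emph{Thermalization by a synthetic horizon}, arXiv:2206.08041.

\bibitem{Mandal} G. Mandal, S. Paranjape and N. Sorokhaibam, \emph{Thermalization in 2D critical quench and UV/IR mixing}, arXiv:1512.02187.

\bibitem{BirrellDavies} N.~D. Birrell and P.~C.~W. Davies, \emph{Quantum Fields in Curved Space} (Cambridge University Press, 1982).

\bibitem{Demkov} Yu.~N. Demkov, Sov. Phys. JETP \textbf{18}, 138 (1964).

\bibitem{Hahn} D. Hahn, S.~A. Parameswaran and B. Placke, \emph{Towards efficient quantum thermal state preparation via local driving: Lindbladian simulation with provable guarantees}, arXiv:2505.22816.

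\bibitem{Lloyd} J. Lloyd and D.~A. Abanin, \emph{Quantum thermal state preparation for near-term quantum processors}, arXiv:2506.21318.

\bibitem{DZPL} Z. Ding, Y. Zhan, J. Preskill and L. Lin, \emph{Simple and efficient end-to-end quantum thermal and ground state preparation}, arXiv:2508.05703.

\bibitem{DLW} Z. Ding, L. Lin and K. Wang, \emph{Sublinear thermal state and ground state preparation for free fermions via system-bath interaction}, arXiv:2610.35370.

\bibitem{Mo} L.-H. Mo, J. Lloyd, Y. Zhang, D.~A. Abanin and B. Lian, \emph{Single-shot ground-state preparation via strongly coupled baths}, arXiv:2611.07021.

\bibitem{Drinfeld} V.~G. Drinfeld, Leningrad Math. J. \textbf{2}, 829 (1991).

\bibitem{AM} A.~Yu. Alekseev and A.~Z. Malkin, \emph{The hyperbolic moduli space of flat connections and the isomorphism of symplectic multiplicity spaces}, arXiv:dg-ga/9603017.

\bibitem{Sinitsyn} N.~A. Sinitsyn, \emph{Exact results for models of multichannel quantum nonadiabatic transitions}, arXiv:1411.4307.

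\bibitem{RZ} N. Rosen and C. Zener, Phys. Rev. \textbf{40}, 502 (1932).

\bibitem{Trapped} F. Caravelli, A. Hamma, F. Markopoulou and A. Riera, Phys. Rev. D \textbf{85}, 044046 (2012).

\bibitem{Hamma} A. Hamma, F. Markopoulou, S. Lloyd, F. Caravelli, S. Severini and K. Markstr\"om, Phys. Rev. D \textbf{81}, 104032 (2010).

\end{thebibliography}

\end{document}
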